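\documentclass[12pt]{amsart}

\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\renewcommand\P{\mathbb{P}}
\newcommand\sC{\mathcal{C}}
\newcommand\sN{\mathcal{N}}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\im{im}
\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Constr}[Thm]{Construction}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Volume polynomials in three variables]{Volume polynomials in three
variables: Convex bodies versus nef divisors}
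\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every volume polynomial of convex bodies is a limit of volume polynomials of
nef divisors on projective varieties. By classical work of Heine and Shephard,
the converse holds for binary forms and for ternary quadratic forms, and it
fails in four variables. We settle the remaining cases by showing that it fails
for ternary forms of every degree at least three. More precisely, we find a
family of ternary forms in which the nef volume polynomials correspond to all
concave sequences with vanishing ends, while convex bodies give only the
palindromic ones. The proof compares a reflection symmetry of flat convex bodies
with the degrees of the minors of a matrix of binary forms.
\end{abstract}

\maketitle

\section{Introduction}

Let $K_1,\dots,K_n$ be convex bodies in $\R^d$, by which we mean non-empty
compact convex sets. Their \textbf{volume polynomial} is the form of degree $d$
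given for $x_1,\dots,x_n\ge 0$ by
\begin{equation}\label{eq:convex}
 f\;\;=\;\;\vol(x_1K_1+\cdots+x_nK_n).
\end{equation}
Similarly, the volume polynomial of nef real Cartier divisor classes
$H_1,\dots,H_n$ on an irreducible complex projective variety of dimension $d$
is the intersection number
\begin{equation}\label{eq:nef}
 f\;\;=\;\;(x_1H_1+\cdots+x_nH_n)^d.
\end{equation}
We write $\sC_{n,d}$ for the set of forms \eqref{eq:convex} and $\sN_{n,d}$ for
the closure of the set of forms \eqref{eq:nef}. The theory of toric varieties
shows that $\sC_{n,d}\subset\sN_{n,d}$ (see Fulton \cite[\S5.4]{Fulton}). Thus
inequalities between intersection numbers pass to mixed volumes. Equality of
the two sets would mean that inequalities also pass in the opposite direction.

For $n=2$, equality follows from a theorem of Shephard \cite{Shephard}: both
sets are described by log-concavity (see also Huh \cite{Huh12}). Heine
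\cite{Heine} determined $\sC_{3,2}$ in 1938, and his description gives
$\sC_{3,2}=\sN_{3,2}$. He also found that four plane convex bodies obey
additional restrictions, which make the inclusion strict for $n\ge4$ and
$d=2$. See Averkov and Soprunov \cite{AS} for explicit inequalities of this
kind.

Much less is known about three bodies in higher dimensions. Gurvits
\cite{Gurvits} proposed an analogue of the Helton--Vinnikov theorem \cite{HV},
namely that $\sC_{3,d}$ consists of all ternary forms that are Lorentzian in
the sense of Br\"and\'en and Huh \cite{BH}. This would have implied
$\sC_{3,d}=\sN_{3,d}$. Huh \cite{Huh22} gave a counterexample, and Menges
\cite{Menges} classified the pairs $(n,d)$ for which all Lorentzian forms lie
in $\sC_{n,d}$. However, Huh's example violates the reverse
Khovanskii--Teissier inequality, which holds for convex bodies and for nef
divisors alike \cite{LX}, so it lies in neither set. To our knowledge, it has
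remained open whether $\sC_{3,d}=\sN_{3,d}$ for $d\ge3$.

We show that the answer is negative in every such degree. For example, the
cubic
\begin{equation}\label{eq:cubic}
 x^2y+2xy^2+z(x+y)^2
\end{equation}
comes from nef divisors on a threefold but not from convex bodies in $\R^3$.
This completes the comparison of the two sets (Theorem~\ref{thm:main}):
\[
 \sC_{n,d}=\sN_{n,d}\quad\Longleftrightarrow\quad
 n\le2\ \text{ or }\ d=1\ \text{ or }\ (n,d)=(3,2).
\]

Section~\ref{sec:prelim} collects the facts we need and introduces a family of
ternary forms, indexed by sequences $(h_0,\dots,h_d)$, that contains a multiple
of \eqref{eq:cubic}. In Section~\ref{sec:shadow} we prove an inequality for the
mixed volumes of two bodies with a common projection. For $h_0=h_d=0$, we
deduce that convex bodies realize exactly the concave palindromic sequences
(Theorem~\ref{thm:convex}). In Section~\ref{sec:matrix} we realize every
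concave sequence by nef divisors, using the graph of a matrix of binary forms
(Theorem~\ref{thm:nef}). Section~\ref{sec:compare} contains the classification
and a consequence for Newton--Okounkov bodies. None of the forms that we use to
separate $\sC_{3,d}$ from $\sN_{3,d}$ is stable, and Gurvits's conjecture
restricted to stable forms is not decided here.

\section{Mixed volumes and intersection numbers}\label{sec:prelim}

Until Section~\ref{sec:compare} we assume $d\ge2$. For convex bodies
$K,L\subset\R^d$, the mixed volumes $V_j(K,L)$ are defined by
\[
 \vol(xK+yL)\;\;=\;\;\sum_{j=0}^d\binom dj V_j(K,L)\,x^{d-j}y^j .
\]
They are nonnegative, continuous, and monotone under inclusion. They do not
change if we translate either body, or apply to both a linear map of
determinant $\pm1$. Let $\pi\colon\R^d\to\R^{d-1}$ be the projection that
forgets the last coordinate, and let $I=[0,e_d]$ be the vertical unit segment.
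We use the following standard facts, for which we refer to Schneider
\cite[Chapters 5 and 7]{Schneider}.

\begin{itemize}
\item[(V1)] If $S$ has non-empty interior, then $\vol(S+zM)$ has degree
$\dim M$ in $z$.
\item[(V2)] $\vol(K+zI)=\vol(K)+z\vol_{d-1}(\pi K)$.
\item[(V3)] If two convex bodies with non-empty interior give equality in the
Brunn--Minkowski inequality, then they are homothetic.
\end{itemize}

Both $\sC_{n,d}$ and $\sN_{n,d}$ are preserved by multiplication with positive
scalars and by linear substitutions with nonnegative coefficients. The first
set is closed as it stands. This is a standard compactness argument, which we
recall.

\begin{Lemma}\label{lem:closed}
The set $\sC_{n,d}$ is closed.
\end{Lemma}

\begin{proof}
Let $f_k\in\sC_{n,d}$ converge to $f$. We may assume $f\neq0$. Then
$f(1,\dots,1)>0$, since the coefficients are nonnegative, and we may assume the
same of every $f_k$. Realize $f_k$ by bodies that contain the origin, so that
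each of them lies in their sum $S_k$. By John's theorem, after a linear map of
determinant $1$, the body $S_k$ contains a ball of some radius $r_k$ and lies
in a ball of radius $dr_k$. The volumes $\vol(S_k)=f_k(1,\dots,1)$ are bounded,
hence so are the $r_k$. Thus all the bodies lie in one ball. By the Blaschke
selection theorem they converge along a subsequence, and the limits realize
$f$.
\end{proof}

On the algebraic side we need the Hodge index theorem in the following form.

\begin{Thm}[{see \cite[Theorem 4.6]{BH}}]\label{thm:hodge}
Every $f\in\sN_{n,d}$ has nonnegative coefficients, and each of its partial
derivatives of order $d-2$ is a quadratic form with at most one positive
eigenvalue.
\end{Thm}

The reference treats rational nef classes. The statement extends to
$\sN_{n,d}$ because both conditions are closed. We now define the forms on
which we will compare the two sets.

\begin{Def}
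For $h=(h_0,\dots,h_d)\in\R^{d+1}$, put
\[
 F_h\;\;=\;\;\sum_{j=0}^d\binom dj h_j\,x^{d-j}y^j\;+\;d\,z\,(x+y)^{d-1}
\]
and $c_k=2h_k-h_{k-1}-h_{k+1}$ for $1\le k\le d-1$. The sequence $h$ is
\textbf{concave} if $c_k\ge0$ for all $k$, and \textbf{palindromic} if
$h_j=h_{d-j}$ for all $j$.
\end{Def}

For $1\le k\le d-1$, let $\tau^k$ be the sequence
$\tau^k_j=\min(j,k)-jk/d$. It vanishes at both ends, and its only nonzero
second difference is $-1$, at $j=k$. Hence every sequence can be written as
\begin{equation}\label{eq:tents}
 h_j\;\;=\;\;\frac{d-j}{d}\,h_0+\frac jd\,h_d+\sum_{k=1}^{d-1}c_k\tau^k_j .
\end{equation}
The linear part of this expansion can be produced by a substitution in $z$,
because
\begin{equation}\label{eq:linear}
 (\alpha x+\beta y)(x+y)^{d-1}\;\;=\;\;
 \sum_{j=0}^d\binom dj\frac{(d-j)\alpha+j\beta}{d}\,x^{d-j}y^j .
\end{equation}

\begin{Lemma}\label{lem:concave}
If $F_h\in\sN_{3,d}$, then $h$ is nonnegative and concave.
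\end{Lemma}

\begin{proof}
Nonnegativity is part of Theorem~\ref{thm:hodge}. Up to a positive factor, the
quadratic form $\partial_x^{d-1-k}\partial_y^{k-1}F_h$ has the matrix
\[
 \begin{pmatrix}h_{k-1}&h_k&1\\ h_k&h_{k+1}&1\\ 1&1&0\end{pmatrix},
\]
whose determinant is $c_k$. The lower right $2\times2$ block is indefinite, so
the matrix has a positive and a negative eigenvalue. By
Theorem~\ref{thm:hodge} the third eigenvalue is not positive. Hence $c_k\ge0$.
\end{proof}

\section{Common shadows and symmetry}\label{sec:shadow}

We first translate the condition $F_h\in\sC_{3,d}$ into a statement about two
bodies.

\begin{Def}
Convex bodies $K,L\subset\R^d$ have the \textbf{common shadow} $D$ if
$\pi K=\pi L=D$ and $D$ has non-empty interior in $\R^{d-1}$.
\end{Def}

\begin{Lemma}\label{lem:shadow}
The form $F_h$ lies in $\sC_{3,d}$ if and only if there are convex bodies
$K,L$ with a common shadow of volume $1$ such that $h_j=V_j(K,L)$ for all $j$.
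\end{Lemma}

\begin{proof}
Given such $K$ and $L$, property (V2) shows that $F_h$ is the volume polynomial
of $K$, $L$ and $d\cdot I$.

Conversely, let $F_h=\vol(xK+yL+zM)$. Then $h_j=V_j(K,L)$, and the body
$S=K+L+M$ has volume $F_h(1,1,1)>0$. The polynomial
$\vol(S+zM)=F_h(1,1,1+z)$ has degree $1$, so $M$ is a segment by (V1). After a
translation and a linear map of determinant $1$, we have $M=d\cdot I$.
Comparing the coefficients of $z$ in (V2) gives
\[
 \vol_{d-1}(x\,\pi K+y\,\pi L)\;\;=\;\;(x+y)^{d-1}.
\]
Thus $\pi K$ and $\pi L$ have volume $1$ and give equality in the
Brunn--Minkowski inequality. By (V3) they are translates of each other, and we
can translate $L$ to make them equal.
\end{proof}

The next inequality is the restriction that has no counterpart for divisors.
The reflection in its proof is familiar from Steiner symmetrization.

\begin{Prop}\label{prop:ineq}
If $K,L\subset\R^d$ have a common shadow, then for $0\le j\le d$,
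\begin{equation}\label{eq:ineq}
 \bigl|V_j(K,L)-V_{d-j}(K,L)\bigr|\;\;\le\;\;d\,\bigl(\vol(K)+\vol(L)\bigr).
\end{equation}
\end{Prop}

\begin{proof}
After scaling, we may assume that the shadow $D$ has volume $1$. Write
\[
 K\;=\;\{(p,t)\::\: p\in D,\ k_-(p)\le t\le k_+(p)\},
\]
where $k_-$ is convex and $k_+$ is concave, and let $\alpha$ be the maximum of
$k_+-k_-$. The region under the nonnegative concave function $k_+-k_-$ has
volume $\vol(K)$ and contains a pyramid of height $\alpha$ over $D$. Hence
$\alpha\le d\vol(K)$.

The concave function $k_+-\alpha$ lies below the convex function $k_-$, so some
hyperplane separates the hypograph of the first from the epigraph of the
second. It is not vertical, since both sets project onto $D$. It is therefore
the graph of an affine function $a$ with $k_+-\alpha\le a\le k_-$ on $D$. If
$K_0$ denotes the graph of $a$ over $D$, then
\[
 K\subset K_0+\alpha I\qquad\text{and}\qquad K_0\subset K+\alpha(-I).
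\]
In the same way we obtain $\beta\le d\vol(L)$ and an affine function $b$ whose
graph $L_0$ over $D$ satisfies $L\subset L_0+\beta I$ and
$L_0\subset L+\beta(-I)$.

Take any two bodies with common shadow $D$ and add vertical segments of
lengths $\alpha$ and $\beta$ to them. By (V2) and \eqref{eq:linear}, this
increases $V_j$ by exactly $((d-j)\alpha+j\beta)/d$. Applying this to the pairs
$(K_0,L_0)$ and $(K,L)$ and using monotonicity, we find
\begin{equation}\label{eq:approx}
 \bigl|V_j(K,L)-V_j(K_0,L_0)\bigr|\;\;\le\;\;\frac{(d-j)\alpha+j\beta}{d}.
\end{equation}

Now consider the affine map $(p,t)\mapsto(p,\,a(p)+b(p)-t)$. Its linear part
has determinant $-1$, and it exchanges $K_0$ and $L_0$. Therefore
\[
 V_j(K_0,L_0)\;=\;V_j(L_0,K_0)\;=\;V_{d-j}(K_0,L_0).
\]
Adding \eqref{eq:approx} for $j$ and for $d-j$ bounds the left side of
\eqref{eq:ineq} by $\alpha+\beta$.
\end{proof}

In particular, the mixed volumes are palindromic when both bodies have volume
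zero. To see that nothing more is forced in this case, we take the shadow to be
a simplex and use the following integral.

\begin{Lemma}\label{lem:integral}
Let $D\subset\R^{d-1}$ be a simplex of volume $1$ with barycentric coordinates
$\lambda_1,\dots,\lambda_d$. Let $\sigma$ be the sum of $k$ of these
coordinates, where $1\le k\le d-1$. For $x,y\ge0$ with $x+y=1$,
\[
 \int_D\min(y,\sigma)\;\;=\;\;\frac1d\sum_{j=0}^d\binom dj\min(j,k)\,x^{d-j}y^j .
\]
\end{Lemma}

\begin{proof}
Let $\xi_1,\dots,\xi_d$ be independent and uniform in $[0,1]$. The lengths of
the $d$ intervals cut out by $\xi_1,\dots,\xi_{d-1}$ are distributed like the
barycentric coordinates of a uniform point of $D$. So $\sigma$ is distributed
like the $k$th smallest of $\xi_1,\dots,\xi_{d-1}$. The integral is thus the
probability that $\xi_d$ is less than $y$ and is among the $k$ smallest of
$\xi_1,\dots,\xi_d$. By symmetry, this is $1/d$ times the expected number of
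indices with these two properties. That number is $\min(J,k)$, where
$J=\#\{i:\xi_i<y\}$ is binomial with parameters $d$ and $y$.
\end{proof}

\begin{Thm}\label{thm:convex}
Suppose $h_0=h_d=0$. The following are equivalent:
\begin{enumerate}
\item The form $F_h$ is the volume polynomial of three convex bodies.
\item The sequence $h$ is concave and palindromic.
\item The form $F_h$ is the volume polynomial of two $(d-1)$-simplices and a
segment.
\end{enumerate}
\end{Thm}

\begin{proof}
The implication (3)$\Rightarrow$(1) is trivial.

\smallskip\noindent(1)$\Rightarrow$(2): Concavity follows from
Lemma~\ref{lem:concave}, since $\sC_{3,d}\subset\sN_{3,d}$. The bodies $K,L$ of
Lemma~\ref{lem:shadow} have volumes $h_0=h_d=0$, so $h$ is palindromic by
Proposition~\ref{prop:ineq}.

\smallskip\noindent(2)$\Rightarrow$(3): Let $D$ be as in
Lemma~\ref{lem:integral}. Put $w_k=dc_k/2\ge0$ and
$\sigma_k=\lambda_1+\cdots+\lambda_k$. Let $K=D\times\{0\}$ and let $L$ be the
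graph of $\sum_{k=1}^{d-1}w_k\sigma_k$ over $D$. Fix $x,y>0$ with $x+y=1$. The
fiber of $xK+yL$ over the point of $D$ with coordinates $\lambda$ consists of
the heights
\[
 \sum_{k=1}^{d-1}w_k(\mu_1+\cdots+\mu_k),\qquad\text{where }\
 0\le\mu_i\le\lambda_i\ \text{ and }\ \mu_1+\cdots+\mu_d=y .
\]
Here $\mu/y$ and $(\lambda-\mu)/x$ are the barycentric coordinates of the
points chosen in $L$ and $K$. For every $k$ we have
\[
 y-\min(y,1-\sigma_k)\;\le\;\mu_1+\cdots+\mu_k\;\le\;\min(y,\sigma_k).
\]
All upper bounds are attained at once by choosing $\mu_1,\mu_2,\dots$ in turn
as large as possible. All lower bounds are attained at once by doing this in
the reverse order. So the fiber has length
\[
 \sum_{k=1}^{d-1}w_k\bigl(\min(y,\sigma_k)+\min(y,1-\sigma_k)-y\bigr).
\]
We integrate over $D$, using Lemma~\ref{lem:integral} for the first two terms
and \eqref{eq:linear} for the third. Comparing coefficients gives
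\[
 V_j(K,L)\;=\;\sum_{k=1}^{d-1}\frac{w_k}{d}\bigl(\min(j,k)+\min(j,d-k)-j\bigr)
 \;=\;\sum_{k=1}^{d-1}\frac{c_k}{2}\bigl(\tau^k_j+\tau^{d-k}_j\bigr).
\]
Since $h$ is palindromic, $c_k=c_{d-k}$, and the last sum equals $h_j$ by
\eqref{eq:tents}. Hence $F_h$ is the volume polynomial of $K$, $L$ and
$d\cdot I$.
\end{proof}

\section{A determinantal construction}\label{sec:matrix}

In Theorem~\ref{thm:convex}, the two simplices differ by a shear. On the
algebraic side we replace the shear by a one-parameter family of projective
transformations. The intersection numbers can then be read off from minors.

\begin{Constr}[of $X_A$]\label{constr:graph}
Let $A$ be a $d\times d$ matrix of complex binary forms of degree $e$ with
$\det(A)\neq0$, and let $\Omega\subset\P^1$ be the open set on which $A$ is
invertible. The graph
\[
 X_A^\circ\;=\;\bigl\{(v,\,A(t)v,\,t)\::\: v\in\P^{d-1},\ t\in\Omega\bigr\}
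\]
is smooth and irreducible of dimension $d$. Let $X_A$ be its closure in
$\P^{d-1}\times\P^{d-1}\times\P^1$. The hyperplane classes of the three factors
restrict to nef classes $H_1,H_2,H_3$ on $X_A$.

Let $\Delta_j$ be the greatest common divisor of the $j\times j$ minors of $A$,
with $\Delta_0=1$. We define the sequence $\delta(A)$ by
\[
 \delta_j(A)\;=\;je-\deg(\Delta_j),\qquad 0\le j\le d .
\]
Note that $\delta_0(A)=\delta_d(A)=0$.
\end{Constr}

\begin{Prop}\label{prop:degrees}
The volume polynomial of $H_1,H_2,H_3$ on $X_A$ is $F_{\delta(A)}$.
\end{Prop}

\begin{proof}
We have $H_1^d=H_2^d=0$ and $H_3^2=0$. A general fiber of $X_A\to\P^1$ is the
graph of an automorphism of $\P^{d-1}$, so $H_1^{d-1-j}H_2^jH_3=1$ for
$0\le j\le d-1$. It remains to show that $H_1^{d-j}H_2^j=\delta_j(A)$ for
$1\le j\le d-1$.

Let $U$ be a general $d\times j$ matrix and $B$ a general $j\times d$ matrix
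over $\C$. The variety $Z=\P(\im U)\times\P(\ker B)\times\P^1$ has class
$H_1^{d-j}H_2^j$. By Kleiman's theorem \cite{Kleiman}, a general translate of a
smooth subvariety of a complex homogeneous space meets any given smooth locally
closed subvariety transversally. Since $X_A\setminus X_A^\circ$ has dimension
less than $d$, it follows that $Z\cap X_A$ is a finite reduced subscheme of
$X_A^\circ$. Its cardinality is the number we want. Writing $v=Ua$, we identify
this scheme with
\[
 \bigl\{(a,t)\in\P^{j-1}\times\Omega\::\: C(t)a=0\bigr\},
 \qquad\text{where }\ C=BAU .
\]

Let $t_0\in\Omega$ be a zero of $\det(C)$. Because the scheme is finite,
$C(t_0)$ has corank one, and exactly one point of the scheme lies over $t_0$.
Row and column operations over the local ring at $t_0$ bring $C$ into the form
$\diag(1,\dots,1,\gamma)$. Near this point the scheme is therefore isomorphic
to $\{\gamma=0\}$. It is reduced, so $t_0$ is a simple zero. Thus
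$H_1^{d-j}H_2^j$ is the number of zeros of $\det(C)$ in $\Omega$, counted with
multiplicity.

Write the matrix of $j\times j$ minors of $A$ as $\wedge^jA=\Delta_jA_j$. The
entries of $A_j$ are forms of degree $\delta_j(A)$ with no common zero. By the
Cauchy--Binet formula,
\[
 \det(C)\;=\;\Delta_j\cdot\rho,\qquad\text{where }\
 \rho=(\wedge^jB)\,A_j\,(\wedge^jU).
\]
Fix $t\in\P^1$. Since $A_j(t)\neq0$ and decomposable vectors span
$\wedge^j\C^d$, we have $\rho(t)\neq0$ for general $B$ and $U$. So we may
assume that $\rho$ is nonzero and has no zero in the finite set
$\P^1\setminus\Omega$. On the other hand, $\Delta_j$ has no zero in $\Omega$.
Hence $\det(C)$ has exactly $\deg(\rho)=\delta_j(A)$ zeros in $\Omega$.
\end{proof}

Diagonal matrices already give every sequence that Lemma~\ref{lem:concave}
allows.

\begin{Thm}\label{thm:nef}\leavevmode
\begin{itemize}
\item[(a)] Let $h\in\Z^{d+1}$ be concave with $h_0=h_d=0$. Then
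$h=\delta(A)$ for a diagonal matrix $A$ of binary forms. In particular, $F_h$
is the volume polynomial of the three hyperplane classes on an irreducible
subvariety of $\P^{d-1}\times\P^{d-1}\times\P^1$.
\item[(b)] For $h\in\R^{d+1}$, the form $F_h$ lies in $\sN_{3,d}$ if and only
if $h$ is nonnegative and concave.
\end{itemize}
\end{Thm}

\begin{proof}
(a) For each $k=1,\dots,d-1$, choose $c_k$ binary linear forms and say that
they have type $k$. We take all of these forms to be pairwise
non-proportional. Make a list in which each form of type $k$ appears $d-k$
times in a row. By \eqref{eq:tents} with $j=1$, the list has length
\[
 \sum_kc_k(d-k)\;=\;dh_1 .
\]
Let $a_i$ be the product of the entries whose position is congruent to $i$
modulo $d$, and put $A=\diag(a_1,\dots,a_d)$. Every $a_i$ has degree $h_1$.

A form of type $k$ divides exactly $d-k$ of the $a_i$, each of them once. The
nonzero $j\times j$ minors of $A$ are the products of $j$ of the $a_i$, so this
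form has multiplicity $j-\min(j,k)$ in $\Delta_j$. Therefore
\[
 \delta_j(A)\;=\;j\sum_kc_k\Bigl(1-\frac kd\Bigr)-\sum_kc_k\bigl(j-\min(j,k)\bigr)
 \;=\;\sum_kc_k\tau^k_j\;=\;h_j .
\]
The last claim follows from Proposition~\ref{prop:degrees}.

\smallskip\noindent(b) The condition is necessary by Lemma~\ref{lem:concave}.
For $s>0$ we have $F_{sh}(x,y,z)=sF_h(x,y,z/s)$. So (a) covers all rational
concave sequences with vanishing ends. By \eqref{eq:tents} these are dense
among the real ones, and $\sN_{3,d}$ is closed. Finally, let $h$ be any
nonnegative concave sequence and put $g=\sum_kc_k\tau^k$. Then
$F_g\in\sN_{3,d}$, and \eqref{eq:tents} and \eqref{eq:linear} give
\[
 F_h(x,y,z)\;=\;F_g\bigl(x,\,y,\,z+(h_0x+h_dy)/d\bigr)\;\in\;\sN_{3,d}.\qedhere
\]
\end{proof}

\begin{Cor}\label{cor:ternary}
Among the sequences with $h_0=h_d=0$, those with $F_h\in\sN_{3,d}$ form a cone
of dimension $d-1$, and those with $F_h\in\sC_{3,d}$ form a cone of dimension
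$\lfloor d/2\rfloor$. In particular, $\sC_{3,d}\neq\sN_{3,d}$ for all $d\ge3$.
\end{Cor}

\begin{proof}
Use $c_1,\dots,c_{d-1}$ as coordinates. By Theorem~\ref{thm:nef}, the first
cone is the nonnegative orthant. By Theorem~\ref{thm:convex}, the second is its
intersection with the subspace defined by $c_k=c_{d-k}$ for all $k$.
\end{proof}

\begin{Remark}
In the proof of Theorem~\ref{thm:nef}, each point of $\P^1$ at which $A$ drops
rank contributes its own summand to $\delta(A)$. Formulas of this kind hold for
general families of toric varieties over $\P^1$; see Philippon and Sombra
\cite{PS}. The simplices in Theorem~\ref{thm:convex} correspond to diagonal
matrices of monomials. These drop rank only at $0$ and $\infty$, and the two
contributions are mirror images of each other. A third point breaks this
symmetry.
\end{Remark}

\begin{Example}
Let $A=\diag(\ell_1,\dots,\ell_d)$ with pairwise non-proportional linear forms
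$\ell_i$. Then
\[
 \delta(A)\;=\;(0,1,2,\dots,d-1,0).
\]
The entries $1$ and $d-1$ are the degrees of $A$ and of its adjugate: a general
point moves along a line under $A(t)$, and along a rational normal curve under
$A(t)^{-1}$. For $d=3$, the form $F_{\delta(A)}$ is three times the cubic
\eqref{eq:cubic}, which therefore lies in $\sN_{3,3}\setminus\sC_{3,3}$.

The same cubic arises from convex bodies one dimension higher. Let
$T\subset\R^2$ be a triangle of area $1$, and consider the triangles
$K=T\times\{0\}$, $L=\{(p,p):p\in T\}$ and $M=\{0\}\times T$ in $\R^4$. Their
volume polynomial has degree at most $2$ in each variable, so every monomial
contains a square. We find the coefficients of $x^2$, $y^2$ and $z^2$ by
projecting along the planes of $K$, $L$ and $M$. They are the areas of $yT+zT$,
of $xT+z(-T)$ and of $xT+yT$, namely $(y+z)^2$, $x^2+4xz+z^2$ and $(x+y)^2$.
Hence
\[
 \vol(xK+yL+zM)\;=\;x^2y^2+2z\,(x^2y+2xy^2)+z^2(x+y)^2 .
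\]
The derivative with respect to $z$ is twice \eqref{eq:cubic}. So a partial
derivative of a form in $\sC_{3,4}$ need not lie in $\sC_{3,3}$.
\end{Example}

\section{Convex bodies and ample cones}\label{sec:compare}

We now combine Corollary~\ref{cor:ternary} with the two classical realization
theorems.

\begin{Thm}[Shephard \cite{Shephard}, Heine \cite{Heine}]\label{thm:classical}
\leavevmode
\begin{itemize}
\item[(a)] If $v_0,\dots,v_d$ are positive and $v_j^2\ge v_{j-1}v_{j+1}$ for
$0<j<d$, then $v_j=V_j(K,L)$ for two convex bodies $K,L\subset\R^d$.
\item[(b)] If a symmetric $3\times3$ matrix $(v_{ij})$ with positive entries
satisfies $v_{ij}^2\ge v_{ii}v_{jj}$ and $\det(v_{ij})\ge0$, then it is the
matrix of mixed areas of three plane convex bodies.
\end{itemize}
\end{Thm}

\begin{Thm}\label{thm:main}
Let $n,d\ge1$. Then $\sC_{n,d}=\sN_{n,d}$ if and only if $n\le2$, or $d=1$, or
$(n,d)=(3,2)$. In all other cases, $\sN_{n,d}\setminus\sC_{n,d}$ has non-empty
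interior and contains the volume polynomial of $n$ ample divisors on a smooth
projective variety.
\end{Thm}

\begin{proof}
If $n=1$ or $d=1$, both sets consist of all forms with nonnegative
coefficients. Suppose $n=2$ or $(n,d)=(3,2)$. The volume polynomials of ample
classes are dense in $\sN_{n,d}$ and have positive coefficients. By
Theorem~\ref{thm:hodge} they satisfy the hypotheses of
Theorem~\ref{thm:classical}, so they lie in $\sC_{n,d}$. Equality follows from
Lemma~\ref{lem:closed}.

Suppose $n\ge3$ and $d\ge3$. Take $X_A$ for a matrix $A$ with
$\delta(A)=(0,1,\dots,d-1,0)$, and put $H_i=0$ for $i>3$. The volume polynomial
is not in $\sC_{n,d}$, since the first three bodies of a realization would
contradict Theorem~\ref{thm:convex}.

Suppose $n\ge4$ and $d=2$. Here we recall the well-known example. Blow up four
points of $\P^2$. Let $H_1,\dots,H_4$ be the classes of the pencils of lines
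through them, and put $H_i=0$ for $i>4$. Then $H_i^2=0$ and $H_iH_j=1$ for
distinct $i,j\le4$. Plane convex bodies with these mixed areas would be four
segments whose direction vectors have pairwise determinants $\pm2$. This
contradicts the three-term Pl\"ucker relation.

In the last two cases, pull the classes back to a projective resolution of
singularities $X$ and add a small rational multiple of an ample class to each.
By Lemma~\ref{lem:closed}, the volume polynomial stays outside $\sC_{n,d}$.
After clearing denominators, we have ample divisors $H_1,\dots,H_n$ on $X$ with
volume polynomial $f\notin\sC_{n,d}$.

Now choose linear forms $m_k=\sum_ib_{ki}x_i$ with $b_{ki}>0$, for
$k=1,\dots,N$, whose $d$th powers are a basis of the space of forms of degree
$d$. Blow up $N$ distinct points of $X$, with exceptional divisors
$E_1,\dots,E_N$. For all sufficiently small $t_k>0$, the classes
$H_i-\sum_kt_kb_{ki}E_k$ are nef, and their volume polynomial is
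$f-\sum_kt_k^d\,m_k^d$. For small $t_k$ these forms fill an open set that does
not meet the closed set $\sC_{n,d}$.
\end{proof}

A flag of subvarieties of a smooth projective variety assigns to each ample
class $H$ its Newton--Okounkov body, a convex body of volume $H^d/d!$
\cite{LM}. Wilms \cite{Wilms} proved that this assignment is Minkowski additive
on two-dimensional subcones of the ample cone for suitable flags, and he gave a
necessary condition for additivity. On three-dimensional subcones, we find an
obstruction that does not depend on how the bodies are constructed.

\begin{Cor}
For every $d\ge3$ there are three ample divisors on a smooth projective variety
of dimension $d$ with the following property: no Minkowski additive map from the
semigroup they generate to convex bodies in $\R^d$ sends each divisor $H$ to a
body of volume $H^d/d!$.
\end{Cor}

\begin{proof}
Take the ample divisors of Theorem~\ref{thm:main} for $n=3$, with volume
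polynomial $f$. Under such a map, their images would have a volume polynomial
that agrees with $f/d!$ at all positive integer points. This would give
$f\in\sC_{3,d}$.
\end{proof}

\begin{Remark}
A real form is \emph{stable} if it does not vanish when all variables have
positive imaginary part. By the Helton--Vinnikov theorem \cite{HV}, a stable
ternary form with nonnegative coefficients is the determinant of a linear
combination of three positive semidefinite matrices. Such matrices define nef
classes on a power of an elliptic curve, so the form lies in $\sN_{3,d}$. We do
not know whether it must lie in $\sC_{3,d}$.

The forms $F_h$ cannot give a counterexample. If $F_h$ is stable with $h\ge0$,
then $F_h(x,1,0)/(x+1)^{d-1}$ has nonnegative imaginary part on the upper
half-plane, so its pole at $-1$ is at most simple. Thus $(x+y)^{d-2}$ divides
$F_h(x,y,0)$, which means that $h_j$ is a polynomial of degree at most two in
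$j$. All $c_k$ are then equal, and they are nonnegative by
Lemma~\ref{lem:concave}. Theorem~\ref{thm:convex} and the substitution in the
proof of Theorem~\ref{thm:nef}(b) now give $F_h\in\sC_{3,d}$.
\end{Remark}

\end{document}
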